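\documentclass[preprint,aps,pra]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Maximal leakage of relativistic wavefunctions from the light cone: exact results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relativistic wavefunction evolving with the positive energy propagator does not stay inside the light cone of its initial support. The fraction that leaks out has been computed for particular wavepackets and found to be small and short-lived. In this work we determine the largest possible fraction for free propagation on a line. Its supremum over all compactly supported states is $\Lambda^{2}$, where $\Lambda$ is the norm of an explicit integral operator, and we prove that $0.273<\Lambda^{2}<0.278$. This constant is the same for every mass and at every time, and it is approached by comb-shaped wavepackets. For arbitrary states, tails included, the supremum of the non-causal probability transfer is $\Lambda$, which exceeds one half. For a fixed wavepacket on an interval we also obtain the exact laws by which the leakage decays with time and with the mean momentum.
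\end{abstract}
\maketitle

\section{Introduction}

A classical particle that starts in a region $S$ is later found with certainty inside the light cone of $S$. This fails for a quantum particle whose Hamiltonian is bounded from below, since a localized state acquires infinite tails at once \cite{hegerfeldt}. The failure concerns the Salpeter equation, and also the Klein--Gordon and Dirac equations when the density is defined in the Foldy--Wouthuysen (FW) representation \cite{FW}, that is, with the Newton--Wigner position operator \cite{nw}.

The size of the effect has mostly been assessed on examples \cite{usher,wagner,eckstein,GM}. Gutierrez de la Cal and Matzkin \cite{GM} computed the fraction lying outside the cone for three families of compactly supported wavepackets on a line. They found a transient effect, their largest tabulated value being $0.044$. They also observed that the fraction decreases with the mean momentum and increases with the momentum range, and left both trends unexplained. Eckstein and Miller \cite{eckstein} introduced a measure of non-causality that applies to states with tails, and reported values of up to about $0.13$.

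Two kinds of general results are available. For a fixed state of a massive particle, the probability outside the cone tends to zero at long times \cite{ruijs,castrigiano}. For arbitrary states, Breteaux, Faupin and Grasselli \cite{BFG} proved that the amplitude to travel in time $t$ between convex sets at distance $d$ is at most $e^{t-d}$ (for unit mass, and also in external potentials), with a larger prefactor for non-convex sets. The exterior of the cone corresponds to $d=t$, where these estimates give nothing beyond unitarity.

In this work we solve the optimization problem in the setting of Ref.~\cite{GM}, with no restriction on the shape of the wavepacket or on the geometry of its compact support. The answer is a pure number, $\Lambda^2$, lying between $0.273$ and $0.278$. It plays the role that the Bracken--Melloy constant \cite{BM} plays for quantum backflow. The same argument gives the optimal value $\Lambda$ of the Eckstein--Miller measure. We then return to the wavepackets of Ref.~\cite{GM} and derive their decay laws, with the constants. Everything is obtained analytically, and the decimals in the derivations are values of elementary expressions.

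We first fix the setting in Section \ref{sec2}. Section \ref{sec3} gives the form of the propagator outside the cone and two direct consequences. Our main results are proved in Section \ref{sec4}, after a study of the operator that defines $\Lambda$. Section \ref{sec5} discusses their meaning and their limits.

\section{Positive Energy Evolution\label{sec2}}

\subsection{The Salpeter Equation and the Foldy--Wouthuysen Density}

We set $\hbar=c=1$ and keep the mass $m\geq0$. Unless stated otherwise, space is one dimensional. A normalized state $\psi\in L^2(\mathbb{R})$ evolves under the Salpeter equation as
\begin{equation}
\psi(t,\cdot)=U_t\psi,\qquad U_t=e^{-itE_p},\qquad E_p=\sqrt{p^2+m^2}.
\end{equation}
In the FW representation, every component of a free positive energy Klein--Gordon or Dirac state evolves with $U_t$, and the density is the sum of the squared moduli of the components. It is therefore enough to study $U_t$.

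\subsection{Measures of Non-Causality}

For a compact set $S$ and $t>0$, the section of the light cone of $S$ is $S_t=\{x:\operatorname{dist}(x,S)\leq t\}$. If $\psi$ has compact support $S$, the fraction outside the cone is
\begin{equation}
P(t)=\int_{x\notin S_t}|\psi(t,x)|^2dx .
\end{equation}
For an arbitrary state and an arbitrary compact set, we consider
\begin{equation}
M(t,\psi,S)=\int_S|\psi(x)|^2dx-\int_{S_t}|\psi(t,x)|^2dx. \label{M}
\end{equation}
The initial density can be carried to the final one along causal curves if and only if $M\leq0$ for all $S$ \cite{eckstein}. A positive $M$ is an amount of probability that must have moved faster than light.

\section{Non-Causality of the Positive Energy Propagator\label{sec3}}

\subsection{The Propagator at Space-Like Separation}

For $\tau>0$, the kernel of $e^{-\tau E_p}$ at $x\neq0$ has the standard expressions
\begin{equation}
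\frac1\pi\int_m^\infty e^{-\kappa|x|}\sin\big(\tau\sqrt{\kappa^2-m^2}\big)d\kappa
=\frac{\tau\,\chi\big(m\sqrt{x^2+\tau^2}\big)}{\pi(x^2+\tau^2)}, \label{eucl}
\end{equation}
the first of which comes from wrapping the momentum integral around the branch cut of $E_p$. Here $\chi(z)=zK_1(z)$, with $K_1$ the modified Bessel function. On $[0,\infty)$ the function $\chi$ is positive and decreasing, and $\chi(0)=1$.

Let $f$ and $g$ have compact supports at distance $d>t$. The matrix element $\langle g,e^{-\tau E_p}f\rangle$ is analytic for $\operatorname{Re}\tau>0$ and continuous up to the imaginary axis. Its expression through (\ref{eucl}) is analytic for $|\operatorname{Im}\tau|<d$. We may therefore set $\tau=it$. It follows that if $f$ vanishes outside $S$, then for almost every $x\notin S_t$
\begin{equation}
(U_tf)(x)=i\int k_t(x-y)f(y)\,dy, \label{tail}
\end{equation}
where, for $|x|>t$,
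\begin{equation}
k_t(x)=\frac1\pi\int_m^\infty e^{-\kappa|x|}\sinh\big(t\sqrt{\kappa^2-m^2}\big)d\kappa
=\frac{t\,\chi\big(m\sqrt{x^2-t^2}\big)}{\pi(x^2-t^2)}. \label{k}
\end{equation}

The kernel $k_t$ is positive, and this already explains one observation of Ref.~\cite{GM}. Take $\psi(x)=e^{ip_0x}\varphi(x)$ with $\varphi\geq0$. By the triangle inequality in (\ref{tail}), $|\psi(t,x)|$ is strictly largest for $p_0=0$, at every point outside the cone. Hence the wavepacket at rest leaks the most, at all times.

\subsection{Comparison with the Dirac Propagator}

The momentum range enters through a simple inequality. Let $m>0$ and $\theta_p=\arctan(p/m)$. The expectation value of the Dirac propagator $e^{-it(p\sigma_1+m\sigma_3)}$ in the constant spinor $(\cos\frac\theta2,\sin\frac\theta2)$ is
\begin{equation}
D_t(p)=\cos(tE_p)-i\cos(\theta_p-\theta)\sin(tE_p).
\end{equation}
The Dirac evolution is causal \cite{thaller}, so $D_t\psi$ vanishes outside $S_t$ and $P(t)\leq\|(U_t-D_t)\psi\|^2$. Choosing $\theta=\theta_{p_0}$ for any real $p_0$, we get
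\begin{equation}
P(t)\leq\int\big[1-\cos(\theta_p-\theta_{p_0})\big]^2|\hat\psi(p)|^2dp
\leq\frac{\langle(p-p_0)^4\rangle}{4m^4}, \label{spread}
\end{equation}
where we used $1-\cos x\leq x^2/2$ and $|\theta_p-\theta_{p_0}|\leq|p-p_0|/m$. This holds for all times and all supports. An appreciable leakage thus requires a relativistic spread of momenta.

\section{Results\label{sec4}}

\subsection{Method\label{method}}

We will reduce the problem to a single operator $T$ on $L^2(-\frac12,\frac12)$, with kernel
\begin{equation}
T(\xi,\eta)=\frac1{2\pi}\left[\frac1{1+\xi+\eta}+\frac1{1-\xi-\eta}\right]
=\frac{1}{\pi[1-(\xi+\eta)^2]}. \label{T}
\end{equation}
We define $\Lambda=\|T\|$. It is finite by Hilbert's inequality, which states that the Carleman kernel $1/(x+y)$ has norm $\pi$ on $L^2(0,\infty)$ \cite{HLP}. Three properties of $T$ are needed.

\emph{(a) An inequality for Laplace transforms.} For a real function $h$ on an interval $(l,r)$, let
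\begin{equation}
L(\kappa)=\int_l^re^{-\kappa(x-l)}h(x)dx,\qquad R(\kappa)=\int_l^re^{-\kappa(r-x)}h(x)dx. \label{LR}
\end{equation}
Integrating $L^2+R^2$ over $\kappa$ gives the quadratic form with kernel $1/(x+y-2l)+1/(2r-x-y)$. A translation and a unitary dilation turn this kernel into $2\pi T$. Whatever the length of the interval, we thus have
\begin{equation}
\frac1{2\pi}\int_0^\infty\big[L(\kappa)^2+R(\kappa)^2\big]d\kappa\leq\Lambda\|h\|^2. \label{laplace}
\end{equation}
For $h\geq0$ on a half-line, (\ref{laplace}) remains true if the transform attached to the infinite end is set to zero. This follows by truncation and monotone convergence.

\emph{(b) Even non-negative functions suffice.} Given $h$, let $\tilde h(\xi)=[(|h(\xi)|^2+|h(-\xi)|^2)/2]^{1/2}$, which has the same norm. The kernel (\ref{T}) is positive and invariant under $(\xi,\eta)\to(-\xi,-\eta)$, so the Cauchy--Schwarz inequality gives $|\langle h,Th\rangle|\leq\langle\tilde h,T\tilde h\rangle$. Hence $\Lambda$ is the supremum of $\langle h,Th\rangle$ over normalized even $h\geq0$. By density, $h$ can be taken smooth with compact support in $(-\frac12,\frac12)$. The same holds for any bounded operator whose kernel is symmetric, positive and reflection invariant.

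\emph{(c) The value of $\Lambda$.} We now prove that
\begin{equation}
0.5225<\Lambda<0.5268,\qquad 0.273<\Lambda^2<0.278. \label{value}
\end{equation}
We do so by enclosing $T$ between two exactly solvable operators. With $z=\xi+\eta$, write
\begin{equation}
\frac1{\pi(1-z^2)}=\frac1{4\cos(\pi z/2)}+W(z),\qquad
W(z)=\frac1{2\pi}\int_0^\infty\frac{e^{-2\kappa}\cosh\kappa z}{\cosh\kappa}\,d\kappa. \label{split}
\end{equation}
This identity follows from $2e^{-\kappa}=(1+e^{-2\kappa})/\cosh\kappa$, after multiplying by $\cosh(\kappa z)/2\pi$ and integrating. It shows that $W$ is even with positive Taylor coefficients in $z^2$, and that $W(0)=1/\pi-1/4$ and $W(1)=1/4\pi$. Consequently
\begin{equation}
W(0)\leq W(z)\leq W(0)+\delta z^2\quad(|z|\leq1),\qquad \delta=W(1)-W(0)=\frac14-\frac3{4\pi}.
\end{equation}
Between even functions, $W(\xi+\eta)$ can be replaced by $W_e(\xi,\eta)=[W(\xi+\eta)+W(\xi-\eta)]/2$. Define
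\begin{equation}
\zeta=\cos\frac{\pi\xi}2\in\big[2^{-1/2},1\big],\qquad v(\xi)=\zeta+\frac3{4\zeta},\qquad
\gamma_-=\frac{8W(0)}{25},\qquad\gamma_+=0.024 .
\end{equation}
We claim that
\begin{equation}
\gamma_-v(\xi)v(\eta)\leq W_e(\xi,\eta)\leq\gamma_+v(\xi)v(\eta). \label{sandwich}
\end{equation}
The first inequality holds because $v^2\leq25/8$. For the second, $W_e$ is by (\ref{split}) a positive superposition of products $\cosh\kappa\xi\cosh\kappa\eta$. Thus $W_e(\xi,\eta)^2\leq W_e(\xi,\xi)W_e(\eta,\eta)$, and only the diagonal has to be checked. Since $2\xi^2\leq\sin^2(\pi\xi/2)$ for $|\xi|\leq\frac12$, we have $W_e(\xi,\xi)\leq W(0)+2\delta\xi^2\leq W(1)-\delta\zeta^2$. The claim now follows from
\begin{align}
\gamma_+v^2+\delta\zeta^2&=(\gamma_++\delta)\zeta^2+\frac{9\gamma_+}{16\zeta^2}+\frac32\gamma_+\nonumber\\
&\geq\frac32\Big[\sqrt{\gamma_+(\gamma_++\delta)}+\gamma_+\Big]>0.0796>W(1).
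\end{align}
Let $T_0$ have kernel $1/[4\cos(\pi(\xi+\eta)/2)]$. By (\ref{sandwich}) and property (b), $\Lambda$ lies between the norms of the two operators $T_0+\gamma_\pm|v\rangle\langle v|$.

The operator $T_0$ is a Carleman operator in disguise, and we diagonalize it in the usual way \cite{yafaev}. Put $\tan(\pi\xi/2)=\tanh(\rho/2)$, so that $d\xi=d\rho/(\pi\cosh\rho)$ and $\zeta=\cosh(\rho/2)/\sqrt{\cosh\rho}$. The unitary map $h\mapsto h/\sqrt{\pi\cosh\rho}$ turns $T_0$ into convolution with $1/[4\pi\cosh(\rho/2)]$. After a Fourier transformation this is multiplication by $1/(2\cosh\pi k)$, so the spectrum of $T_0$ is $[0,\frac12]$. The vector $v$ becomes
\begin{equation}
\frac1{\sqrt\pi}\int e^{ik\rho}\left[\frac{\cosh(\rho/2)}{\cosh\rho}+\frac3{4\cosh(\rho/2)}\right]d\rho
=\sqrt\pi\,\frac{\sqrt2\cosh(\pi k/2)+3/2}{\cosh\pi k}.
\end{equation}
Parametrize $\lambda>\frac12$ as $\lambda=1/(2\cos\sigma)$ with $0<\sigma<\pi/2$, and let $G(\sigma)=\langle v,(\lambda-T_0)^{-1}v\rangle$. With $y=\pi k$, Plancherel's theorem gives
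\begin{align}
G(\sigma)&=\frac1\pi\int_{-\infty}^\infty\left[\cosh y+\frac{13}4+3\sqrt2\cosh\frac y2\right]
\left[\frac1{\cosh y-\cos\sigma}-\frac1{\cosh y}\right]dy\nonumber\\
&=\left(\frac{13}4+\cos\sigma\right)\frac{2(\pi-\sigma)}{\pi\sin\sigma}+\frac{3\sqrt2}{\sin(\sigma/2)}-\frac{37}4. \label{G}
\end{align}
In the last step we used the integrals
\begin{equation}
\int_{-\infty}^\infty\frac{dy}{\cosh y-\cos\sigma}=\frac{2(\pi-\sigma)}{\sin\sigma},\qquad
\int_{-\infty}^\infty\frac{\cosh(y/2)\,dy}{\cosh y-\cos\sigma}=\frac\pi{\sin(\sigma/2)} .
\end{equation}
A number $\lambda>\frac12$ belongs to the spectrum of $T_0+\gamma|v\rangle\langle v|$ exactly when $G(\sigma)=1/\gamma$. Since $G$ decreases from $\infty$ to $0$, there is one solution, and it gives the norm. Equation (\ref{G}) yields
\begin{equation}
G(0.295)>45.8>1/\gamma_-,\qquad G(0.32)<41.4<1/\gamma_+ .
\end{equation}
Therefore $1/(2\cos0.295)<\Lambda<1/(2\cos0.32)$, which proves (\ref{value}).

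\subsection{The Maximal Fraction Outside the Light Cone}

\begin{theorem}\label{main}
Let $m\geq0$ and $t>0$. Every normalized state with compact support satisfies $P(t)<\Lambda^2$, and
\begin{equation}
\sup_\psi P(t)=\Lambda^2 .
\end{equation}
The supremum is approached by smooth non-negative wavepackets.
\end{theorem}

We begin with the upper bound. Let $S$ be compact, and let $f$ and $g$ be normalized functions, with $f$ vanishing outside $S$ and $g$ vanishing on $S_t$. We show that
\begin{equation}
|\langle g,U_tf\rangle|<\Lambda. \label{bilinear}
\end{equation}
Taking $f=\psi$, and $g$ proportional to the part of $U_t\psi$ outside the cone, then gives $P(t)<\Lambda^2$.

The set $S_t$ is compact and each of its components has length at least $2t$. It therefore consists of finitely many disjoint intervals $[a_i-t,b_i+t]$, $i=1,\dots,N$, ordered from left to right, with $S\subset\bigcup_i[a_i,b_i]$. Consider the $2N+1$ intervals
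\begin{equation}
I_0=(-\infty,a_1-t),\quad I_1=[a_1,b_1],\quad I_2=(b_1+t,a_2-t),\quad\dots,\quad I_{2N}=(b_N+t,\infty).
\end{equation}
The odd ones carry $f$ and the even ones carry $g$. Consecutive intervals are separated by a gap of length exactly $t$. Let $h_j$ be the restriction of $|f|+|g|$ to $I_j$, let $l_j$ and $r_j$ be the endpoints of $I_j$, and let $L_j$ and $R_j$ be the transforms (\ref{LR}) of $h_j$, with $L_0=R_{2N}=0$.

Two points $x\in I_j$ and $y\in I_{j+n}$ have $n$ gaps between them, so
\begin{equation}
y-x\geq(r_j-x)+nt+(y-l_{j+n}).
\end{equation}
Only odd $n$ connect $f$ with $g$. Using (\ref{tail}), (\ref{k}) and $\sqrt{\kappa^2-m^2}\leq\kappa$, we find
\begin{equation}
|\langle g,U_tf\rangle|\leq\frac1\pi\int_0^\infty d\kappa\,\sinh(\kappa t)
\sum_{n=1,3,\dots,2N-1}e^{-n\kappa t}\sum_{j=0}^{2N-n}R_j(\kappa)L_{j+n}(\kappa).
\end{equation}
For each $n$, the sum over $j$ is at most $\frac12\sum_j(L_j^2+R_j^2)$. (This decoupling is in the spirit of reflection positivity arguments for one-dimensional long-range models \cite{GLL}.) The sum over $n$ then telescopes,
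\begin{equation}
\sinh(\kappa t)\sum_{n=1,3,\dots,2N-1}e^{-n\kappa t}=\frac12\big(1-e^{-2N\kappa t}\big)<\frac12 .
\end{equation}
The time and the mass have now dropped out, and (\ref{laplace}) gives
\begin{equation}
|\langle g,U_tf\rangle|<\frac1{4\pi}\sum_j\int_0^\infty(L_j^2+R_j^2)\,d\kappa\leq\frac\Lambda2\sum_j\|h_j\|^2=\Lambda .
\end{equation}
This proves (\ref{bilinear}).

To see that the constant cannot be lowered, take a normalized, even, smooth $h\geq0$ with compact support in $(-\frac12,\frac12)$. For $\ell>0$ and an integer $N$, define the two interlaced combs
\begin{equation}
f=\frac1{\sqrt N}\sum_{j\ \mathrm{odd}}h_j,\qquad g=\frac1{\sqrt{N+1}}\sum_{j\ \mathrm{even}}h_j,\qquad
h_j(x)=\frac1{\sqrt\ell}\,h\!\left(\frac{x-j(t+\ell)}\ell\right), \label{comb}
\end{equation}
where $0\leq j\leq2N$. Both are normalized, and $g$ lies outside the light cone of the support of $f$. By (\ref{k}), for $0<s\leq2\ell$,
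\begin{equation}
k_t(t+s)=\frac{\chi\big(m\sqrt{s(2t+s)}\big)}{2\pi s\,(1+s/2t)}\geq\frac Q{2\pi s},\qquad
Q=\frac{\chi\big(2m\sqrt{\ell(t+\ell)}\big)}{1+\ell/t}. \label{Q}
\end{equation}
Each of the $2N$ pairs of neighbouring teeth therefore contributes to $-i\langle g,U_tf\rangle$ at least
\begin{equation}
\frac{Q}{\sqrt{N(N+1)}}\iint\frac{h(\xi)h(\eta)}{2\pi(1+\eta-\xi)}\,d\xi\,d\eta
=\frac{Q\,\langle h,Th\rangle}{2\sqrt{N(N+1)}},
\end{equation}
where the equality uses that $h$ is even. All other pairs contribute positive terms. For the initial state $\psi=f$ we obtain
\begin{equation}
P(t)\geq|\langle g,U_tf\rangle|^2\geq\frac N{N+1}\,Q^2\,\langle h,Th\rangle^2. \label{lower}
\end{equation}
As $\ell\to0$ we have $Q\to1$. Letting also $N\to\infty$ and using property (b) completes the proof of Theorem \ref{main}.

\subsection{States with Tails and Three-Dimensional States}

Strict localization is not needed to observe the constant $\Lambda$.

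\begin{corollary}\label{cor1}
For all $m\geq0$ and $t>0$, the supremum of $M(t,\psi,S)$ over all normalized states $\psi$ and all compact sets $S$ equals $\Lambda$.
\end{corollary}

Let $\Pi$ be the projector onto $S$, and let $\Pi'=U_t^\dagger\Pi_{\rm out}U_t$, where $\Pi_{\rm out}$ projects onto the complement of $S_t$. Then $M=\|\Pi\psi\|^2+\|\Pi'\psi\|^2-1$. We use the elementary fact that, for unit vectors $f$ and $f'$, the largest eigenvalue of $|f\rangle\langle f|+|f'\rangle\langle f'|$ is $1+|\langle f',f\rangle|$.

If $\Pi\psi$ or $\Pi'\psi$ vanishes, then $M\leq0$. Otherwise we take $f\propto\Pi\psi$ and $f'\propto\Pi'\psi$, and get $M\leq|\langle f',f\rangle|<\Lambda$ from (\ref{bilinear}) with $g=U_tf'$. Conversely, take $f$ and $g$ from (\ref{comb}), let $S$ be the support of $f$, and set $f'=U_t^\dagger g$. The eigenvector with the largest eigenvalue has $M\geq|\langle g,U_tf\rangle|$, which by (\ref{lower}) comes arbitrarily close to $\Lambda$.

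\begin{corollary}\label{cor2}
In three dimensions, for all $m\geq0$ and $t>0$, the supremum of $P(t)$ over all normalized states whose support is compact and rotation invariant equals $\Lambda^2$. The states themselves need not be rotation invariant.
\end{corollary}

The three-dimensional kernel of $e^{-\tau E_p}$ is obtained by applying $-(2\pi r)^{-1}\partial_r$ to (\ref{eucl}). The argument of Section \ref{sec3} then gives (\ref{tail}) with the kernel $-k_t'(r)/2\pi r$, which is again positive. Replace $f$ and $g$ by their root mean squares over spheres. This preserves the norms and the support conditions. As in property (b), averaging over rotations and applying the Cauchy--Schwarz inequality shows that it does not decrease $|\langle g,U_tf\rangle|$.

We can thus assume that $f$ and $g$ are radial. The map $f\mapsto\sqrt{2\pi}\,rf(|r|)$ sends radial functions unitarily onto odd functions on the line. It intertwines the two evolutions and preserves distances between supports, so (\ref{bilinear}) applies. For sharpness, translate the combs (\ref{comb}) far to the right and antisymmetrize them. The terms coupling a comb to the mirror image of the other vanish in the limit, because $k_t(x)\to0$ as $|x|\to\infty$.

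\subsection{Dependence on Time and on the Mean Momentum}

We now fix a wavepacket and take $m>0$. Let $\psi(x)=e^{ip_0x}\varphi(x)$, where $\varphi$ has support $[a,b]$ and its restriction to $[a,b]$ is smooth up to the endpoints. Introduce the edge profiles $\varphi_+(y)=\varphi(b-y)$ and $\varphi_-(y)=\varphi(a+y)$. We assume that, for some integer $n\geq0$,
\begin{equation}
\varphi_\pm(y)=A_\pm y^n+O(y^{n+1})\quad(y\to0^+),\qquad \mathcal{A}=|A_+|^2+|A_-|^2>0 .
\end{equation}

\begin{theorem}\label{laws}
At fixed $p_0$, as $t\to\infty$,
\begin{equation}
P(t)\sim\frac{(n!)^4\mathcal{A}}{4\pi^2(2n+1)}\left(\frac2{m^2t}\right)^{2n+1}. \label{time}
\end{equation}
If $|\varphi_\pm(y)|\leq|A_\pm|y^n$ for all $y>0$, the right-hand side is also an upper bound on $P(t)$ for all $t$ and $p_0$. At fixed $t>0$, as $|p_0|\to\infty$,
\begin{equation}
P(t)\sim\frac{(n!)^2\mathcal{A}}{4\pi(2n+1)|p_0|^{2n+1}}\sim\frac12\int_{pp_0<0}|\hat\psi(p)|^2dp. \label{mom}
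\end{equation}
\end{theorem}

To prove this, let $F_\pm(z)=\int_0^{b-a}e^{-zy}\varphi_\pm(y)dy$. Repeated integration by parts gives, uniformly for $\operatorname{Re}z\geq0$,
\begin{equation}
F_\pm(z)=\frac{n!}{z^{n+1}}\Big[A_\pm-(-1)^nA_\mp e^{-z(b-a)}\Big]+O(|z|^{-n-2}),\qquad
|F_\pm(z)|\leq\frac C{|z|^{n+1}}. \label{F}
\end{equation}
Next, define $w_t(\kappa)=2e^{-\kappa t}\sinh(t\sqrt{\kappa^2-m^2})$ for $\kappa>m$, and $w_t(\kappa)=0$ otherwise. Since $\kappa-\sqrt{\kappa^2-m^2}\geq m^2/2\kappa$,
\begin{equation}
0\leq w_t(\kappa)\leq e^{-\beta/\kappa},\qquad\beta=m^2t/2. \label{w}
\end{equation}
By (\ref{tail}) and (\ref{k}), the wavefunction at a distance $s$ beyond the right ($+$) or left ($-$) edge of the cone is, up to a phase, $(2\pi)^{-1}\int_0^\infty w_t(\kappa)e^{-\kappa s}F_\pm(\kappa\pm ip_0)d\kappa$. Integrating its squared modulus over $s$ gives
\begin{equation}
P(t)=\frac1{4\pi^2}\sum_\pm\int_0^\infty\!\!\int_0^\infty
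\frac{w_t(\kappa)w_t(\kappa')}{\kappa+\kappa'}F_\pm(\kappa\pm ip_0)\overline{F_\pm(\kappa'\pm ip_0)}\,d\kappa\,d\kappa'. \label{exact}
\end{equation}

For long times, set $\kappa=\beta u$. At fixed $u>0$ we have $w_t\to e^{-1/u}$ and $\beta^{n+1}F_\pm\to n!A_\pm u^{-n-1}$. The bounds in (\ref{F}) and (\ref{w}) allow dominated convergence. With $q=1/u$, the limiting integral is
\begin{equation}
\int_0^\infty\!\!\int_0^\infty\frac{(qq')^ne^{-q-q'}}{q+q'}\,dq\,dq'
=\int_1^\infty\left(\frac{n!}{r^{n+1}}\right)^2dr=\frac{(n!)^2}{2n+1},
\end{equation}
and (\ref{time}) follows. If $|\varphi_\pm|\leq|A_\pm|y^n$, then $|F_\pm(\kappa\pm ip_0)|\leq n!|A_\pm|\kappa^{-n-1}$. Together with (\ref{w}), this bounds (\ref{exact}) by the same integral at every time.

For large momenta, set $\kappa=|p_0|u$. Now $w_t\to1$, and $|p_0|^{n+1}F_\pm$ tends to $n!A_\pm(u\pm i\operatorname{sgn}p_0)^{-n-1}$. The rescaled integrand is dominated by a multiple of $[(1+u^2)(1+u'^2)]^{-1/2}/(u+u')$, which is integrable by Hilbert's inequality. Hence $|p_0|^{2n+1}P(t)\to(n!)^2\mathcal{A}J/4\pi^2$, with
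\begin{equation}
J=\int_0^\infty\left|\int_0^\infty\frac{e^{-su}du}{(u+i)^{n+1}}\right|^2ds
=\int_0^\infty\left|\int_1^\infty\frac{e^{-isr}dr}{r^{n+1}}\right|^2ds=\frac\pi{2n+1}.
\end{equation}
The second equality comes from rotating the contour to $u+i=ir$. The third is Plancherel's theorem, the integrand being even in $s$. This gives the first relation in (\ref{mom}).

Finally, $|\hat\psi(p)|^2=|F_+(i(p_0-p))|^2/2\pi$. We insert (\ref{F}) and integrate over $pp_0<0$. The oscillating cross term and the remainder contribute $O(|p_0|^{-2n-2})$, and the leading term is $(n!)^2\mathcal{A}/[2\pi(2n+1)|p_0|^{2n+1}]$. This completes the proof.

The wavepackets of Ref.~\cite{GM} are $\varphi\propto\cos^n(x/\Delta_x)$ on $|x|\leq\pi\Delta_x/2$, with $n=0,2,8$. They satisfy $|\varphi_\pm(y)|\leq|A_\pm|y^n$ with $|A_\pm|^2=4^n(n!)^2/[\pi(2n)!\,\Delta_x^{2n+1}]$. Theorem \ref{laws} gives
\begin{equation}
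P(t)\leq\frac{16^n(n!)^6}{\pi^3(2n+1)!}\,\frac1{(m^2\Delta_xt)^{2n+1}} \label{cos}
\end{equation}
for all $t$ and $p_0$, and the ratio of the two sides tends to one at long times. The three families thus decay as $t^{-1}$, $t^{-5}$ and $t^{-17}$, and with the same powers of $|p_0|$ at large momentum.

For the rectangular packet with $m=1$, Equation (\ref{cos}) reads $P(t)\leq1/(\pi^3\Delta_xt)$. The fraction is therefore below $10^{-4}$ as soon as $t>323/\Delta_x$. Table I of Ref.~\cite{GM} gives the times $225$, $1150$ and $2250$ for this threshold when $\Delta_x=10$, $2$ and $1$. These values show the predicted $1/\Delta_x$ scaling, but they exceed the rigorous bound by a factor of about seven and should be revised.

\section{Discussion and Conclusions\label{sec5}}

Our results make precise the sense in which the leakage is small and transient. It is small when the momentum spread is non-relativistic, by (\ref{spread}). It is transient for each fixed wavepacket of a massive particle, at the rate (\ref{time}) set by the edges of the packet. Neither property is uniform over states. At any prescribed time, and for any mass, some smooth compactly supported state has more than $27\%$ of its probability outside the cone, while no such state ever has $28\%$. If tails are allowed, the non-causal transfer can exceed $52\%$, about four times the value reported in Ref.~\cite{eckstein}.

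The states we used to approach these limits are tuned to the observation time. Their teeth are about $2t$ apart, so that the light cones of neighbouring teeth almost touch and the two tails add in phase in the narrow window between them. By (\ref{Q}), the factor $Q$ is close to one when $\ell\ll\min(t,1/m^2t)$, which is below the Compton wavelength. The theorems are statements about the FW density, and they do not decide whether such states can be prepared or whether a detector responds to that density.

The momentum dependence seen in Ref.~\cite{GM} also has a simple origin. Outside the cone the propagator has a constant phase, so any modulation of a non-negative packet can only reduce the tail. At large $|p_0|$, Equation (\ref{mom}) shows that the leaked fraction is asymptotically half the probability that the particle moves against its mean momentum.

To conclude, we have found the optimal bound on the probability outside the light cone for free positive energy propagation on a line, and for rotation invariant supports in three dimensions. Two questions remain open. We have identified $\Lambda$ as the norm of (\ref{T}) and enclosed it to within one percent, but we have no closed form for it. For supports of arbitrary shape in three dimensions, Corollary \ref{cor2} shows that the supremum is at least $\Lambda^2$, and we do not know whether it is larger.

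\end{document}
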